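\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}_{DB}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}

\title{The Dependence Balance Bound Is Not Tight for Gaussian Multiple Access Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Gaussian multiple access channel with noiseless feedback, the dependence balance bound gives the capacity region for two users, and the sum capacity for any number of users with equal powers. We show that neither result extends in general. For every $K\ge3$ and every choice of positive powers, the capacity region is strictly smaller than the dependence balance region. The sum capacity is also strictly below the bound for three users whenever $P_1\ge16P_2=16P_3$, and at low power whenever the strongest of the three is unique. For every $K\ge3$, such a gap in the sum rate occurs at power ratios arbitrarily close to one. The converse covers all codes, linear or not. It uses two weak auxiliary receivers and examines how their predictions depend on the correlation between their noises.
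\end{abstract}

\section{Introduction}

Let $K$ users share the Gaussian multiple access channel with feedback
\begin{equation}\label{mac}
Y_i=\sum_{j=1}^K X_{j,i}(M_j,Y^{i-1})+Z_i,\qquad i=1,\dots,n.
\end{equation}
The messages $M_1,\dots,M_K$ are independent and uniform, and the noise is i.i.d.\ standard Gaussian and independent of the messages. User $j$ obeys the power constraint
$$
\frac1n\sum_{i=1}^n\E X_{j,i}^2\le P_j,
$$
where $P_j>0$. A sequence of codes is \emph{reliable with rates} $R=(R_1,\dots,R_K)$ if, as $n\to\infty$, $H(M_j)/n\to R_j$ and the average error probability tends to zero. The capacity region $\cC$ consists of the rates of all reliable sequences that obey the power constraints. It is compact and convex, and the largest sum rate in it is the sum capacity $\Cs$. Logarithms are natural, and we write $[i]=\{1,\dots,i\}$ and $R(S)=\sum_{j\in S}R_j$.

Ozarow~\cite{oz84} determined $\cC$ for $K=2$, where the cut-set bound is tight. Kramer~\cite{kr02} extended Ozarow's linear code to more users and showed that, for equal and sufficiently large powers, it meets the cut-set bound on the sum rate. At lower powers the cut-set bound is too weak, since it lets the users correlate their inputs for free. The dependence balance argument of Hekstra and Willems~\cite{hw89} accounts for this correlation. It was extended to $K$ users in~\cite{kr03,kg06}, and to fractional partitions by Gohari and Kramer~\cite{gk}. A \emph{fractional partition} is a family of weights $\lambda_S\ge0$, $S\subset[K]$, with $\sum_{S\ni j}\lambda_S=1$ for every $j$.

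\begin{thm}[Dependence balance bound~\cite{hw89,kr03,kg06,gk}]\label{db}
Let $\cR$ be the set of $R\in[0,\infty)^K$ for which there is a pair $(T,X)$, with $\E X_j^2\le P_j$ for all $j$, such that
\begin{enumerate}[i)]
\item $R(S)\le I(X_S;Y|X_{S^c},T)$ for every $S\subset[K]$;
\item $\sum_S\lambda_SI(X_S;Y|T)\le I(X;Y|T)$ for every fractional partition $\lambda$.
\end{enumerate}
Here $Y=\sum_jX_j+Z$, with $Z$ standard Gaussian and independent of $(T,X)$. Then $\cC\subset\cR$.
\end{thm}

Let $C_{DB}$ be the supremum of the sum rate over $\cR$. For equal powers, Ardestanizadeh, Wigger, Kim and Javidi~\cite{awkj} used dependence balance to prove that Kramer's code has the best sum rate among linear codes. Sula, Gastpar and Kramer~\cite{sgk} then removed the restriction to linear codes, by adapting the doubling argument of Geng and Nair~\cite{gn}. The bound is therefore tight in the following two cases.

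\begin{thm}[\cite{oz84,kr02,sgk}]\label{known}
a) If $K=2$, then $\cC=\cR$.

b) If $P_1=\dots=P_K=P$, then $\Cs=C_{DB}=\frac12\log(1+KP\phi)$, where $\phi\in[1,K]$ solves $(1+KP\phi)^{K-1}=(1+P\phi(K-\phi))^K$.
\end{thm}

For $K\ge3$, the capacity region is unknown, as is the sum capacity for general powers; see~\cite[Section V]{awkj} and~\cite{kr21}. The upper bounds in~\cite{sgk} hold for arbitrary powers, and Theorem~\ref{known} makes $\cR$ and $C_{DB}$ the natural candidates. To our knowledge it has remained open whether they are correct, and no power vector was known for which $\cC\ne\cR$. The difficulty is that a counterexample has to exclude every nonlinear code, including those in which the users decode or quantize each other's signals.

This paper answers the question in the negative. We construct a Gaussian input at which many of the constraints in Theorem~\ref{db} are tight together. For three users, a code attaining the corresponding rates would force this input to satisfy
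\begin{equation}\label{false}
\corr(X_2,X_3\,|\,Y)\le\corr(X_2,X_3\,|\,X_1,Y),
\end{equation}
which it does not. We obtain (\ref{false}) by adding two receivers that observe users $2$ and $3$ at vanishing signal-to-noise ratio. Auxiliary receivers are an established tool~\cite{hw89,tu09,gnaux,gk}. The new step is to compare several correlations between the two auxiliary noises, using the Hermite expansion.

Section~\ref{prelim} collects four classical facts. Our results are in Section~\ref{main}:
\begin{itemize}
\item Sections~\ref{sec-input} and~\ref{sec-match} construct the Gaussian input and show that a code attaining its rates must match it in relative entropy. Section~\ref{sec-no} proves that no code does so; see Theorem~\ref{nomatch}.
\item For every $K\ge3$ and all powers, $\cC\ne\cR$; see Theorem~\ref{region}. Thus, for $K\ge2$, the dependence balance region is the capacity region if and only if $K=2$.
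\item For every $K\ge3$, $\Cs<C_{DB}$ on a nonempty open set of powers; see Theorem~\ref{sum} and Remark~\ref{open}.
\end{itemize}
Section~\ref{examples} gives two numerical examples, and the appendix contains a low-power calculation.

\section{Mathematical Preliminaries}\label{prelim}

For a random vector $N$ with finite second moments, $D(N|V)$ denotes the relative entropy of the conditional law of $N$ given $V$ with respect to the standard Gaussian law, averaged over $V$. For scalar $N$,
\begin{equation}\label{Ddef}
D(N|V)=\tfrac12\log2\pi+\tfrac12\E N^2-h(N|V).
\end{equation}
This quantity does not decrease when $V$ is enlarged.

The first fact expresses relative entropy as an integral of relative Fisher information along the Ornstein--Uhlenbeck flow.

\begin{thm}[de Bruijn's identity~\cite{ba86,bgl}]\label{debruijn}
Let $\zeta$ have finite second moments, and let $\zeta^\circ$ be an independent standard Gaussian vector. Put
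$$
\zeta(t)=e^{-t}\zeta+\sqrt{1-e^{-2t}}\,\zeta^\circ,\qquad \Phi(t)=\zeta(t)-\frac{\zeta^\circ}{\sqrt{1-e^{-2t}}}.
$$
Then, for $u\ge0$,
$$
D(\zeta(u))=\int_u^\infty\E\big|\E[\Phi(t)\,|\,\zeta(t)]\big|^2dt,
$$
and both sides are finite when $u>0$.
\end{thm}

The second follows from the relation between information and minimum mean-square error, because that error decreases with the signal-to-noise ratio.

\begin{thm}[\cite{gsv}]\label{immse}
Let $\E\xi^2<\infty$ and $W=\sqrt s\,\xi+G$, where $G$ is standard Gaussian and independent of $(\xi,V)$. Then $I(\xi;W|V)\ge\frac s2\mmse(\xi|V,W)$.
\end{thm}

The third is obtained by expanding in Hermite polynomials.

\begin{thm}[Mehler's formula~\cite{ja97}]\label{mehler}
Let $G,G'$ be jointly Gaussian standard vectors with $\Cov(G,G')=\tau I$, and let $F,F'$ be square integrable for the standard Gaussian measure. Then $\Psi(\tau)=\E F(G)F'(G')$ has an expansion $\sum_{k\ge0}a_k\tau^k$ with $\sum_k|a_k|\le\|F\|_2\|F'\|_2$. In particular,
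$$
\Psi(\tau)+\Psi(-\tau)\le2\Psi(0)+2\tau^2\|F\|_2\|F'\|_2.
$$
\end{thm}

The last is an intermediate value theorem in several variables.

\begin{thm}[Poincar\'e--Miranda~\cite{ku97}]\label{pm}
Let $F:[0,1]^K\to\mathbb R^K$ be continuous. If, for each $i$, $F_i\le0$ on $\{r_i=0\}$ and $F_i\ge0$ on $\{r_i=1\}$, then $F$ has a zero.
\end{thm}

\section{Main Results}\label{main}

Throughout this section, $K\ge3$.

\subsection{A Gaussian Input with Many Tight Constraints}\label{sec-input}

For $r\in(0,1)^K$ and $i\ne j$, put
$$
\rho_j=\sqrt{1-r_j^2},\qquad c_{ij}=\frac{\rho_i\rho_j}{1+r_ir_j},\qquad s_{ij}=\frac{r_i+r_j}{1+r_ir_j}.
$$
The number $c_{ij}$ is the input correlation of Ozarow's sum-rate optimal code at the rates $(-\log r_i,-\log r_j)$. Direct computation gives
\begin{equation}\label{ids}
c_{ij}^2+s_{ij}^2=1,\qquad c_{ij}-\rho_i\rho_j=-r_ir_jc_{ij},\qquad \rho_j-\rho_ic_{ij}=r_i\rho_js_{ij}.
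\end{equation}
Let $B_1,\dots,B_K,Z$ be independent standard Gaussian variables. By downward recursion on $i$, define the standard Gaussian variables
\begin{align*}
\xi_j^{(j-1)}&=B_j, & \xi_j^{(i-1)}&=c_{ij}B_i+s_{ij}\xi_j^{(i)}\quad(1\le i<j),\\
\eta^{(K)}&=Z, & \eta^{(i-1)}&=\rho_iB_i+r_i\eta^{(i)}\quad(1\le i\le K).
\end{align*}
Set $X_j^\star=\sqrt{P_j}\,\xi_j^{(0)}$ and $Y^\star=\sum_jX_j^\star+Z$.

\begin{lem}\label{exist}
For every power vector there is $r\in(0,1)^K$ such that
\begin{equation}\label{fit}
\eta^{(0)}=r_1\cdots r_K\,Y^\star.
\end{equation}
For $K=3$, (\ref{fit}) is equivalent to
\begin{equation}\label{fit3}
\sqrt{P_j}=\frac{\rho_j}{r_js_{1j}s_{23}}\ \ (j=2,3),\qquad
\sqrt{P_1}=\frac{\rho_1}{r_1r_2r_3}-c_{12}\sqrt{P_2}-c_{13}\sqrt{P_3},
\end{equation}
and if $P_2=P_3$ one can take $r_2=r_3$.
\end{lem}

\begin{proof}
The coefficients of $Z$ in (\ref{fit}) agree. Those of $B_i$ agree if and only if
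$$
F_i(r):=r_i\cdots r_K\Big(\sqrt{P_i}\prod_{l<i}s_{li}+\sum_{j>i}\sqrt{P_j}\,c_{ij}\prod_{l<i}s_{lj}\Big)-\rho_i=0.
$$
We have $F_i=-1$ when $r_i=0$, and $F_i\ge0$ when $r_i=1$. So $F$ has a zero by Theorem~\ref{pm}. No coordinate of this zero equals $0$. None equals $1$ either, since $F_i>0$ when $r_i=1$ and all coordinates are positive.

For $K=3$, the equations $F=0$ reduce to (\ref{fit3}) by the identity
$$
\frac{\rho_2}{r_2r_3}-\frac{\rho_3c_{23}}{r_3s_{23}}=\frac{\rho_2}{r_2s_{23}}.
$$
If $P_2=P_3$, apply the same argument to $(F_1,F_3)$ on the square $\{r_2=r_3\}$. The equation for $j=2$ in (\ref{fit3}) then coincides with that for $j=3$.
\end{proof}

From now on $r$ satisfies (\ref{fit}), and $R_j^\star=-\log r_j$. The covariance matrix $Q$ of $X^\star$ is positive definite. Conditioning on $X^\star_{[i]}$ is the same as conditioning on $B_1,\dots,B_i$, and the standardized residuals of $X_j^\star$ ($j>i$) and $Y^\star$ are then $\xi_j^{(i)}$ and $\eta^{(i)}$. By the last identity in (\ref{ids}) and downward induction, $\E\,\xi_j^{(i)}\eta^{(i)}=\rho_j$. Hence
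\begin{equation}\label{rates}
I(X_j^\star;Y^\star|X^\star_{[i]})=R_j^\star,\qquad 0\le i<j.
\end{equation}
By the middle identity in (\ref{ids}), for $1\le i<j$,
\begin{equation}\label{flip}
\corr(X_i^\star,X_j^\star|X^\star_{[i-1]})=c_{ij},\qquad
\corr(X_i^\star,X_j^\star|X^\star_{[i-1]},Y^\star)=-c_{ij}.
\end{equation}
It follows from (\ref{rates}) that $I(X_S^\star;Y^\star)=R^\star(S)$ for $S=[K]$ and for every $S$ in the family
$$
\cF=\{\emptyset\}\cup\big\{[i]\cup\{j\}:\ 0\le i\le K-2,\ i<j\le K\big\}.
$$
For $K=3$, this family consists of all proper subsets except $\{2,3\}$.

We will also need the behavior at low power. Let the power vector be $\gamma p$, with $p\in(0,\infty)^K$ fixed and $\gamma\to0$. The equations $F_i=0$ give first $\rho_i=O(\gamma^{1/2})$ and then $\rho_i=\sqrt{P_i}+O(\gamma^{3/2})$. Consequently, for distinct $j,k>i\ge0$,
\begin{equation}\label{low}
\begin{gathered}
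R_j^\star=\tfrac12\gamma p_j+O(\gamma^2),\qquad c_{jk}=\tfrac12\gamma\sqrt{p_jp_k}+O(\gamma^2),\\
\E\,\xi_j^{(i)}\xi_k^{(i)}=c_{jk}+O(\gamma^2).
\end{gathered}
\end{equation}

\begin{lem}\label{member}
We have $R^\star\in\cR$ if $K=3$. The same holds for any $K$ if the power vector is $\gamma p$ with $\gamma$ sufficiently small.
\end{lem}

\begin{proof}
It suffices to show that $I(X_S^\star;Y^\star)\le R^\star(S)$ for all $S$. Since equality holds for $S=[K]$, both conditions of Theorem~\ref{db} then hold with $X=X^\star$ and $T$ constant.

We prove by downward induction on $i$ that $I(X_S^\star;Y^\star|X^\star_{[i]})\le R^\star(S)$ for all $S\subset[i]^c$. The case $i=K$ is trivial. Assume the claim for $i$, and let $S\subset[i-1]^c$. If $i\in S$, use the chain rule and (\ref{rates}). If $i\notin S$, then (\ref{flip}) gives
\begin{align*}
&I(X_S^\star;Y^\star|X^\star_{[i]})-I(X_S^\star;Y^\star|X^\star_{[i-1]})\\
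&\quad=I(X_i^\star;X_S^\star|X^\star_{[i-1]},Y^\star)-I(X_i^\star;X_S^\star|X^\star_{[i-1]})
=\frac12\log\frac{1+u^\top\tilde\Sigma^{-1}u}{1+u^\top\Sigma^{-1}u}.
\end{align*}
Here $u=(c_{ij}/s_{ij})_{j\in S}$, and $\Sigma$ and $\tilde\Sigma$ are the correlation matrices of $X_S^\star$ given $X^\star_{[i]}$ and given $(X^\star_{[i]},Y^\star)$, respectively. We need this difference to be nonnegative. It vanishes if $|S|\le1$.

For $K=3$, the remaining case is $i=1$, $S=\{2,3\}$. The off-diagonal entries of $\Sigma$ and $\tilde\Sigma$ are $c_{23}$ and $-c_{23}$, so the difference is positive. At low power, (\ref{ids}) and (\ref{low}) show that the off-diagonal entries are $c_{jk}+O(\gamma^2)$ and $-c_{jk}+O(\gamma^2)$. Therefore
$$
u^\top(\tilde\Sigma^{-1}-\Sigma^{-1})u=2\sum_{j\ne k}u_ju_kc_{jk}+O(\gamma^4).
$$
For $|S|\ge2$ the sum is positive and of exact order $\gamma^3$, which completes the induction.
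\end{proof}

\subsection{Codes That Match the Gaussian Input}\label{sec-match}

In the proofs we allow all terminals to share a random variable $T_0$ that is independent of the messages and the noise. Channel inputs always have finite second moments. Given a code, let $J$ be uniform on $[n]$ and independent of everything else. Write $X,Y,Z$ for the input vector, output and noise at time $J$, and put
$$
T=(J,T_0,Y^{J-1}),\qquad Q_n=\E XX^\top.
$$

For $S\in\cF$, let $\ell_S$ be the linear function with $\ell_S(X_S^\star)=\E[Y^\star|X_S^\star]$. The conditional standard deviation of $Y^\star$ given $X_S^\star$ is $\sigma_S=e^{R^\star(S^c)}$. Define $N_S$ and $v_S\in\mathbb R^K$ by
$$
N_S=\frac{Y-\ell_S(X_S)}{\sigma_S}=v_S^\top X+\frac Z{\sigma_S}.
$$
When $X=X^\star$, the variable $N_S$ is standard Gaussian and independent of $X_S$. In that case $N_{[i]}=\eta^{(i)}$, which shows that the vectors $v_S$ span $\mathbb R^K$. We omit braces in subscripts, so that for example
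\begin{equation}\label{singles}
\sigma_\emptyset v_\emptyset=\mathbf 1,\qquad \sigma_jv_j=\mathbf 1-\beta_je_j,\qquad \beta_j=\frac{\rho_j\sigma_\emptyset}{\sqrt{P_j}}>0,
\end{equation}
where $\mathbf 1$ is the all-ones vector and $e_j$ is the $j$-th coordinate vector. We call a sequence of codes \emph{matched} if
$$
\Delta_S:=D(N_S|M_S,T)\to0\qquad\text{for every }S\in\cF.
$$

The next lemma bounds all of these relative entropies by squared norms of linear functions of one vector. Its proof uses the familiar method of projecting score functions along a heat flow; compare~\cite{ba86,cce}. Let $(X^\circ,Z^\circ)$ be a copy of $(X^\star,Z)$ that is independent of everything else. For $t>0$, put
\begin{gather*}
(X(t),Z(t))=e^{-t}(X,Z)+\sqrt{1-e^{-2t}}\,(X^\circ,Z^\circ),\\
Y(t)=\mathbf 1^\top X(t)+Z(t),\qquad \Gamma(t)=X(t)-\frac{X^\circ}{\sqrt{1-e^{-2t}}}.
\end{gather*}
Let $\cH$ be the Hilbert space of real random processes on $(0,\infty)$ with inner product $\langle a,b\rangle=\int_0^\infty\E\,a(t)b(t)\,dt$.

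\begin{lem}\label{score}
Let $Z$ be independent of $(X,V)$, and put $\delta^V(t)=\E[\Gamma(t)|Y(t),V]$. Then the coordinates of $\delta^V$ lie in $\cH$, and
$$
\|v_S^\top\delta^V\|^2\le D(N_S|X_S,V),\qquad S\in\cF,
$$
with equality for $S=\emptyset$.
\end{lem}

\begin{proof}
By conditioning, we may assume that $V$ is constant. Use the notation of Theorem~\ref{debruijn} with $\zeta=(Q^{-1/2}X,Z)$ and $\zeta^\circ=(Q^{-1/2}X^\circ,Z^\circ)$. Then $N_S=w^\top\zeta$ for the unit vector $w=(Q^{1/2}v_S,1/\sigma_S)$. Let $\Pi$ be the orthogonal projection onto the span of the vectors $(Q^{1/2}e_j,0)$, $j\in S$. Then $\Pi\zeta$ and $X_S$ determine each other, and $\Pi w=0$. Put $\Pi'=\Pi+ww^\top$, and note that $Y(t)$ is a function of $\Pi'\zeta(t)$.

For $u>0$, data processing and the chain rule give
$$
D(N_S|X_S)\ge D\big(w^\top\zeta(u)\,\big|\,\Pi\zeta(u)\big)=D(\Pi'\zeta(u))-D(\Pi\zeta(u)),
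$$
where each projected vector is regarded as an element of the corresponding subspace. Apply Theorem~\ref{debruijn} to both terms. Since $\E[\Pi\Phi(t)|\Pi'\zeta(t)]$ has second moment at least that of $\E[\Pi\Phi(t)|\Pi\zeta(t)]$, the difference is at least
$$
\int_u^\infty\E\big(\E[w^\top\Phi(t)|\Pi'\zeta(t)]\big)^2dt
\ \ge\ \int_u^\infty\E\big(\E[w^\top\Phi(t)|Y(t)]\big)^2dt.
$$
The last coordinate of $\Phi(t)$ has conditional mean zero given $\zeta(t)$, because $Z$ is standard Gaussian and independent of $X$. Hence $\E[w^\top\Phi(t)|Y(t)]=v_S^\top\delta^V(t)$, and letting $u\to0$ proves the inequality.

The equality for $S=\emptyset$ is Theorem~\ref{debruijn} applied to $N_\emptyset$. Finally, $D(N_S|X_S,V)$ is finite because $h(Y|X_S,V)\ge h(Z)$. As the $v_S$ span $\mathbb R^K$, all coordinates of $\delta^V$ lie in $\cH$.
\end{proof}

Call a family of real numbers $(\mu_S)_{S\in\cF}$ a \emph{certificate} if $\mu_S>0$ for all $S\ne\emptyset$ and the matrix
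$$
\Lambda=\sum_{S\in\cF}\mu_Sv_Sv_S^\top
$$
is diagonal with positive diagonal entries. The $\mu_S$ play the role of the Lagrange multipliers in~\cite{awkj,sgk}. Note that $\mu_\emptyset$ may be negative.

\begin{lem}\label{cert}
Let $\mu$ be a certificate. A reliable sequence of codes that obeys the power constraints is matched if its rates satisfy
\begin{equation}\label{plane}
\sum_{S\in\cF}\mu_SR(S^c)=\sum_{S\in\cF}\mu_SR^\star(S^c).
\end{equation}
\end{lem}

\begin{proof}
By the chain rule and Fano's inequality,
$$
h(Y|M_S,T)-h(Z)=\tfrac1nI(M_{S^c};Y^n|M_S,T_0)=R(S^c)+o(1).
$$
Since $X_S$ is a function of $(M_S,T)$, (\ref{Ddef}) gives
$$
\Delta_S=\tfrac12v_S^\top(Q_n-Q)v_S+R^\star(S^c)-R(S^c)+o(1).
$$
By (\ref{plane}) and the power constraints, $\sum_S\mu_S\Delta_S=\frac12\tr\Lambda(Q_n-Q)+o(1)\le o(1)$.

By Lemma~\ref{score} with $V=T$, we can write $\Delta_S=\|v_S^\top\delta^V\|^2+\Delta_S'$, where $\Delta'_S\ge0$ and $\Delta'_\emptyset=0$. Therefore
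$$
\sum_{j}\Lambda_{jj}\|\delta_j^V\|^2+\sum_{S\ne\emptyset}\mu_S\Delta_S'\le o(1).
$$
Every term on the left is nonnegative, so every term tends to zero. Hence $\Delta_S\to0$ for all $S\in\cF$.
\end{proof}

\subsection{Nonexistence of Matched Codes}\label{sec-no}

We need a lower bound on the information in a weak observation of a nearly Gaussian input.

\begin{lem}\label{weak}
Fix $\rho\in(0,1)$ and $\lambda\in(0,1)$, and put $r=\sqrt{1-\rho^2}$. There is $\kappa>0$ with the following property. Let $\xi,N$ be real random variables with finite second moments, and let $y=\rho\xi+rN$. If $D(y)\le\kappa$, $D(N|\xi)\le\kappa$ and $0<\varepsilon\le\kappa$, then
$$
I\big(\xi;\sqrt\varepsilon\,\xi/r+G\,\big|\,y\big)\ge\lambda\varepsilon/2,
$$
where $G$ is standard Gaussian and independent of $(\xi,N)$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(\xi_m,N_m,\varepsilon_m)$ with $\kappa=1/m$. Denote the corresponding observations by $y_m$ and $W_m$. Let $G'$ be a further independent standard Gaussian variable.

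By Pinsker's inequality, $(\xi_m,N_m)$ is within $o(1)$ of $(\xi_m,G')$ in total variation, and $y_m$ is within $o(1)$ of a standard Gaussian. Comparing characteristic functions shows that $\xi_m$ converges in law to a standard Gaussian. Choose standard Gaussian $\xi_m'$ such that $\xi_m-\xi_m'\to0$ in probability and $(\xi_m,\xi'_m)$ is independent of $(G,G')$. Since also $\sqrt{\varepsilon_m}\,\xi_m\to0$ in probability, $(\xi_m,y_m,W_m)$ is within $o(1)$ of $(\xi_m,\rho\xi_m'+rG',G)$ in total variation.

For each $L>0$, uniformly over estimators $\varphi$, it follows that
\begin{align*}
\E\min\{(\xi_m-\varphi(y_m,W_m))^2,L\}
&\ge\E\min\{(\xi_m'-\varphi(\rho\xi_m'+rG',G))^2,L\}-o(1)\\
&\ge\E\min\{r^2G^2,L\}-o(1).
\end{align*}
The last step holds because the conditional law of $\xi_m'$ is Gaussian with variance $r^2$, and its mean minimizes the truncated square loss. Letting $L\to\infty$ gives $\liminf_m\mmse(\xi_m|y_m,W_m)\ge r^2$. By Theorem~\ref{immse}, this contradicts the choice of the counterexamples.
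\end{proof}

The following theorem is the central step of the paper.

\begin{thm}\label{nomatch}
No reliable sequence of codes is matched.
\end{thm}

\begin{proof}
Suppose that a reliable matched sequence exists.

\medskip\noindent\emph{Step 1: reduction to three users.}
Let $k=K-3$, and adjoin $M_{[k]}$ to $T_0$. For $j>k$, subtract from the input of user $j$ the linear function of $X_{[k]}$ that gives the regression of $X_j^\star$ on $X^\star_{[k]}$. Subtract these three functions, and the inputs of the first $k$ users, from the output. Given the new $T_0$, the old and new output sequences determine each other causally. We thus obtain a reliable sequence of three-user codes.

The same operation turns $(X^\star,Y^\star)$ into multiples of $\xi_j^{(k)}$ and $\eta^{(k)}$. These form the three-user model of Section~\ref{sec-input} with parameters $(r_{K-2},r_{K-1},r_K)$. The new quantities $\Delta_S$ are the old quantities $\Delta_{[k]\cup S}$, and the sets $[k]\cup S$ that occur belong to $\cF$. So the new sequence is matched, and we may assume that $K=3$.

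\medskip\noindent\emph{Step 2: second moments.}
Write $s_j=s_{1j}$ for $j=2,3$. By (\ref{flip}),
\begin{align*}
\theta'&:=\corr(X_2^\star,X_3^\star|X_1^\star,Y^\star)=-c_{23},\\
\theta&:=\corr(X_2^\star,X_3^\star|Y^\star)=c_{12}c_{13}-s_2s_3c_{23},
\end{align*}
so that
\begin{equation}\label{gap}
\theta-\theta'=c_{12}c_{13}+(1-s_2s_3)c_{23}>0.
\end{equation}
Let $\Omega=Q\,\mathrm{diag}\big(1/(\rho_j\sqrt{P_j})\big)$ and $g_S=\Omega^\top v_S$. The $j$-th entry of $g_S$ is $\Cov(N_S,\xi_j^{(0)})/\rho_j$, computed with $X=X^\star$. In that case $N_j=(\eta^{(0)}-\rho_j\xi_j^{(0)})/r_j$ and $N_{1j}=(\eta^{(1)}-\rho_j\xi_j^{(1)})/r_j$. Using (\ref{ids}), we find
\begin{equation}\label{gs}
\begin{aligned}
g_\emptyset&=(1,1,1), & g_2&=(s_2,0,*), & g_{12}&=(0,0,s_3s_{23}),\\
g_1&=(0,s_2,s_3), & g_3&=(s_3,*,0), & g_{13}&=(0,s_2s_{23},0),
\end{aligned}
\end{equation}
where the entries marked $*$ will not matter.

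The six quadratic forms $(g_S^\top x)^2$ span all quadratic forms on $\mathbb R^3$. Indeed, those for $g_1,g_{12},g_{13}$ span the forms in $x_2,x_3$. The vectors $g_\emptyset,g_2,g_3$ are linearly independent by (\ref{singles}) and have nonzero first entries, so they supply the other three dimensions. Hence the matrices $v_Sv_S^\top$ span all symmetric matrices.

The maximum entropy bound gives $2\Delta_S\ge\E N_S^2-1-\log\E N_S^2$. Thus $v_S^\top(Q_n-Q)v_S=\E N_S^2-1\to0$ for all $S\in\cF$, and so $Q_n\to Q$.

\medskip\noindent\emph{Step 3: two auxiliary receivers.}
Write $M=(M_1,M_2,M_3)$. By Fano's inequality we can choose positive $\varepsilon=\varepsilon_n\to0$ so slowly that
$$
\tfrac1nH(M|Y^n,T_0)=o(\varepsilon),\qquad \Delta_S=o(\varepsilon)\quad(S\in\cF).
$$
For fixed $|\tau|\le1/2$, define
$$
W_{j,i}=\sqrt\varepsilon\,\frac{X_{j,i}}{r_j\sqrt{P_j}}+G_{j,i},\qquad j=2,3,
$$
where the pairs $(G_{2,i},G_{3,i})$ are i.i.d., independent of everything else, and centered Gaussian with unit variances and correlation $\tau$. The encoders do not see these observations.

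Let $W_i$ stand for any one of $W_{2,i}$, $W_{3,i}$ and $(W_{2,i},W_{3,i})$. Put $W=W_J$ and $U=W^{J-1}$. The chain rule gives
\begin{align*}
\tfrac1nI(M;Y^n,W^n|M_S,T_0)&=h(Y|M_S,T,U)-h(Z)+I(X;W|M_S,T,U,Y),\\
\tfrac1nI(M;Y^n|M_S,T_0)&=h(Y|M_S,T)-h(Z).
\end{align*}
The left sides differ by at most $H(M|Y^n,T_0)/n$. Subtracting and using (\ref{Ddef}), we obtain
\begin{equation}\label{balance}
D(N_S|M_S,T,U)=I(X;W|M_S,T,U,Y)+o(\varepsilon).
\end{equation}

Write $W=\sqrt\varepsilon f(X)+G$, and let $\Sigma_G$ be the covariance of $G$. Let $e$ be the error in estimating $f(X)$ from $(X_S,Y)$ by the linear rule that is optimal when $X=X^\star$. The mutual information in (\ref{balance}) is at most
$$
h(\sqrt\varepsilon\,e+G)-h(G)\le\tfrac\varepsilon2\tr\big(\Sigma_G^{-1}\E ee^\top\big).
$$
Since $Q_n\to Q$, we conclude that
\begin{equation}\label{upper}
\tfrac2\varepsilon D(N_S|M_S,T,U)\le b_S+o(1),\qquad
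b_S=\tr\big(\Sigma_G^{-1}\Cov(f(X^\star)|X_S^\star,Y^\star)\big).
\end{equation}
For receiver $j$ alone, $b_\emptyset=1$, and $b_S=0$ whenever $j\in S$. For the two receivers together, (\ref{flip}) gives
\begin{equation}\label{bs}
b_\emptyset=\frac{2-2\tau\theta}{1-\tau^2},\qquad
b_1=\frac{s_2^2+s_3^2-2\tau\theta's_2s_3}{1-\tau^2},\qquad
b_{12}=\frac{s_3^2s_{23}^2}{1-\tau^2}.
\end{equation}

For receiver $j$ alone, (\ref{upper}) is sharp at $S=\emptyset$. To see this, note that (\ref{upper}) makes both $D(N_\emptyset|T,U)$ and $D(N_j|X_j,T,U)$ tend to zero, and that $N_\emptyset=\rho_jX_j/\sqrt{P_j}+r_jN_j$. Fix $\lambda<1$. By Markov's inequality, the conditional law of $(X_j/\sqrt{P_j},N_j)$ given $(T,U)$ satisfies the hypotheses of Lemma~\ref{weak} with probability tending to one. Since $\lambda$ is arbitrary, (\ref{balance}) and (\ref{upper}) yield
\begin{equation}\label{sharp}
\tfrac2\varepsilon D(N_\emptyset|T,U)=1+o(1).
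\end{equation}

\medskip\noindent\emph{Step 4: estimates in $\cH$.}
For each of the three choices of $W$, form the vector $\sqrt{2/\varepsilon}\;\Omega^{-1}\delta^{(T,U)}$. Call it $d^{(j)}$ for receiver $j$ alone, and $d$ for the two receivers together. By Lemma~\ref{score} and (\ref{upper}),
\begin{equation}\label{norms}
\|g_S^\top d\|^2\le b_S+o(1),\qquad S\in\cF,
\end{equation}
and the same holds for $d^{(j)}$ with its own values of $b_S$. In particular, all three vectors are bounded in norm.

For $d^{(2)}$ we have $b_{12}=b_2=0$. By (\ref{gs}), its third and first coordinates therefore have norm $o(1)$. Likewise, the second and first coordinates of $d^{(3)}$ have norm $o(1)$. Put $\alpha_j=d_j^{(j)}$. The equality case of Lemma~\ref{score} and (\ref{sharp}) give $\|\alpha_j\|=1+o(1)$.

The vector $d^{(j)}(t)$ is the conditional expectation of $d(t)$ given $Y(t)$, $T$ and the past of receiver $j$, and $\alpha_j(t)$ is a function of these variables. Hence
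\begin{equation}\label{tower}
\langle d_k,\alpha_j\rangle=\langle d_k^{(j)},\alpha_j\rangle=
\begin{cases}1+o(1),&k=j,\\ o(1),&k\ne j.\end{cases}
\end{equation}

We now study $\psi(\tau)=\langle\alpha_2,\alpha_3\rangle$ as a function of the noise correlation. By (\ref{tower}), $\langle g_\emptyset^\top d,\alpha_2+\alpha_3\rangle=2+o(1)$. The Cauchy--Schwarz inequality, with (\ref{bs}) and (\ref{norms}), gives
$$
(1+\psi(\tau))(1-\tau\theta)\ge1-\tau^2-o(1).
$$
Similarly, $\langle g_1^\top d,s_2\alpha_2+s_3\alpha_3\rangle=s_2^2+s_3^2+o(1)$. With $\omega=2s_2s_3/(s_2^2+s_3^2)\in(0,1]$, this gives
$$
(1+\omega\psi(\tau))(1-\omega\tau\theta')\ge1-\tau^2-o(1).
$$
For $|x|\le1$ and $|\tau|\le1/2$, we have $(1-\tau^2)/(1-\tau x)\ge1+\tau x-2\tau^2$. Therefore
\begin{equation}\label{lines}
\psi(\tau)\ge\tau\theta-2\tau^2-o(1),\qquad
\psi(\tau)\ge\tau\theta'-2\tau^2/\omega-o(1).
\end{equation}

At $\tau=0$, (\ref{norms}) with $S=\{1,2\}$ says that $\|d_3\|\le1+o(1)$. Since $\langle d_3,\alpha_3\rangle=1+o(1)$, it follows that $\|d_3-\alpha_3\|=o(1)$. By (\ref{tower}) again,
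\begin{equation}\label{zero}
\psi(0)=\langle\alpha_2,d_3\rangle+o(1)=o(1).
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
Fix $t$ and condition on $(J,T_0,M,Z^n,X^\circ,Z^\circ)$. This determines all inputs and outputs, as well as $T$ and $Y(t)$. Then $\alpha_2(t)$ is a function of $G_2^n$ only, and $\alpha_3(t)$ is a function of $G_3^n$ only. Neither function depends on $\tau$, because each is defined from a joint law that involves just one auxiliary receiver. Apply Theorem~\ref{mehler}, integrate over $t$ and the conditioning, and use the Cauchy--Schwarz inequality and (\ref{zero}). The result is
$$
\psi(\tau)+\psi(-\tau)\le2\psi(0)+2\tau^2\|\alpha_2\|\|\alpha_3\|=2\tau^2+o(1).
$$
Now use the first bound in (\ref{lines}) at $\tau$ and the second at $-\tau$, and let $n\to\infty$. We obtain
$$
\tau(\theta-\theta')\le6\tau^2/\omega,\qquad 0<\tau\le1/2.
$$
Letting $\tau\to0$ gives $\theta\le\theta'$, which contradicts (\ref{gap}).
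\end{proof}

\subsection{The Capacity Region and the Sum Capacity}\label{sec-cap}

By Lemma~\ref{cert} and Theorem~\ref{nomatch}, no point of $\cC$ satisfies (\ref{plane}) when $\mu$ is a certificate, even if common randomness is allowed. It remains to find certificates.

For $K=3$, put
$$
y_j=\frac{\mu_j\beta_j}{\sigma_j^2},\qquad
\nu=\frac{\mu_\emptyset}{\sigma_\emptyset^2}+\sum_{j=1}^3\frac{\mu_j}{\sigma_j^2},\qquad
A=\mu_{12}v_{12}v_{12}^\top+\mu_{13}v_{13}v_{13}^\top.
$$
Since $\mu_\emptyset$ is unrestricted, $\nu$ may be chosen freely. By (\ref{singles}),
\begin{equation}\label{entries}
\Lambda_{jk}=\nu-y_j-y_k+A_{jk}\quad(j\ne k),\qquad
\Lambda_{jj}=\nu+(\beta_j-2)y_j+A_{jj}.
\end{equation}

\begin{thm}\label{region}
For every $K\ge3$ and all $P_1,\dots,P_K>0$, the capacity region $\cC$ is a proper subset of $\cR$. Specifically, if $(r_1,r_2,r_3)\in(0,1)^3$ solves (\ref{fit3}), then
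$$
(-\log r_1,-\log r_2,-\log r_3,0,\dots,0)\in\cR\setminus\cC.
$$
\end{thm}

\begin{proof}
A solution exists by Lemma~\ref{exist}. The stated point lies in $\cR$ by Lemma~\ref{member}, on taking $X_j=0$ for $j>3$.

Suppose that it lies in $\cC$. Reveal $M_4,\dots,M_K$ to all terminals and subtract the corresponding inputs from the output. This gives a reliable sequence of three-user codes with rates $R^\star$ and powers at most $(P_1,P_2,P_3)$. These rates satisfy (\ref{plane}) for every $\mu$, so any certificate for $K=3$ yields a contradiction.

Take $\mu_{12}=\mu_{13}=1$, and for a parameter $L$ set
$$
y_l=L-A_{jk}\quad(\{j,k,l\}=\{1,2,3\}),\qquad \nu=2L-A_{12}-A_{13}-A_{23}.
$$
By (\ref{entries}), $\Lambda$ is diagonal and $\Lambda_{jj}=\beta_jL+O(1)$ as $L\to\infty$. For large $L$, all $y_j$ and $\Lambda_{jj}$ are positive, so this is a certificate.
\end{proof}

For the sum rate, the certificate must give all users the same weight.

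\begin{thm}\label{sum}
The strict inequality $\Cs<C_{DB}$ holds in each of the following cases.
\begin{enumerate}[a)]
\item $K=3$, $P_2=P_3$ and $P_1\ge16P_2$.
\item $K\ge3$ and the power vector is $\gamma p$, where $p_1>\dots>p_{K-1}\ge p_K>0$,
\begin{equation}\label{gaps}
p_{k-1}-p_k>(K-k-2)(p_k-p_{k+1}),\qquad 2\le k\le K-3,
\end{equation}
and $\gamma>0$ is sufficiently small, depending on $p$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $C_{DB}\ge R^\star([K])$ by Lemma~\ref{member}. If $\Cs\ge R^\star([K])$, then $\cC$ contains a point $R$ with $R([K])=R^\star([K])$, because $\cC$ is compact, convex and contains the origin. This point satisfies (\ref{plane}) provided that
\begin{equation}\label{equal}
\sum_{S\in\cF:\,j\in S}\mu_S\quad\text{does not depend on }j.
\end{equation}
It therefore suffices to find a certificate satisfying (\ref{equal}). For b), this is done in Appendix~\ref{app}.

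For a), take $r=(a,b,b)$ as in Lemma~\ref{exist}, and put
$$
q=c_{23}=\frac{1-b^2}{1+b^2},\qquad m=\frac{(1+ab)(1+b^2)}{1+ab^3}>1+b^2.
$$
From (\ref{fit3}) and (\ref{singles}),
$$
\beta_1=\frac{a+b}{b(1+ab^3)}>1,\qquad \beta_2=\beta_3=\frac{2(a+b)}{a(1+ab)(1+b^2)}>1,
$$
and hence
$$
\frac{\beta_1b^2}{\beta_2a^2}=\frac{mb}{2a},\qquad
\frac{P_1}{P_2}=\frac{1-a^2}{1-b^2}\Big(\frac{2b}{am}\Big)^2.
$$
We claim that $\beta_1b^2>\beta_2a^2$. Otherwise $a\ge mb/2\ge b(1+b^2)/2$, and so
$$
1-a^2\le(1-b^2)\,\frac{4+3b^2+b^4}{4}\le m(1-b^2).
$$
This gives $P_1/P_2\le16/m^3<16$, contrary to the hypothesis.

The regression coefficient of $X_2^\star$, and of $X_3^\star$, on $X_1^\star$ is $(\beta_1-1)/2$. Therefore
$$
v_{12}=b\,(-z,-q,1),\qquad v_{13}=b\,(-z,1,-q),\qquad z=\tfrac12(\beta_1-1)(1-q),
$$
and substitution gives $z(1-q)=2qab^3/(1+ab^3)$. Choose
$$
\mu_1=1,\qquad\mu_2=\mu_3=1+x,\qquad\mu_{12}=\mu_{13}=x,
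$$
which satisfies (\ref{equal}). Then
\begin{gather*}
y_1=\beta_1b^4,\qquad y_2=y_3=(1+x)\beta_2a^2b^2,\\
A_{12}=A_{13}=-xb^2z(1-q),\qquad A_{23}=-2xb^2q.
\end{gather*}
Set $\nu=y_1+y_2-A_{12}$, so that $\Lambda_{12}=\Lambda_{13}=0$. The remaining condition $\Lambda_{23}=0$ reads $y_1-y_2=2xb^2q/(1+ab^3)$. Its solution is
$$
x=\frac{\beta_1b^2-\beta_2a^2}{\beta_2a^2+2q/(1+ab^3)}>0.
$$
Finally, $A_{12}<0$ and $A_{jj}\ge0$, so (\ref{entries}) gives
\begin{align*}
\Lambda_{11}&=(\beta_1-1)y_1+y_2-A_{12}+A_{11}>0,\\
\Lambda_{22}=\Lambda_{33}&=y_1+(\beta_2-1)y_2-A_{12}+A_{22}>0.
\end{align*}
Thus $\mu$ is a certificate.
\end{proof}

\begin{rem}\label{open}
Condition (\ref{gaps}) is empty for $K=3,4$. After relabeling, b) covers every ratio of three powers with a unique largest entry, and every ratio of four distinct powers. For any $K$, it covers $p_k=1+hK^{-k}$ for every $h>0$. So the equality $\Cs=C_{DB}$ of Theorem~\ref{known} b) fails at power ratios arbitrarily close to one. By time sharing, $\Cs$ and $C_{DB}$ are concave in the powers, and hence continuous on $(0,\infty)^K$. The strict inequality therefore persists in a neighborhood of every power vector in Theorem~\ref{sum}.
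\end{rem}

\begin{rem}
We do not determine $\cC$. Since Lemma~\ref{weak} is proved by compactness, we also obtain no numerical lower bound on the gaps. Our statements concern the bound of Theorem~\ref{db} and the weaker bounds that it implies, such as the cut-set bound. We have not evaluated its extensions with additional receivers in~\cite{hw89,gk}.
\end{rem}

\section{Examples and Numerical Results}\label{examples}

\begin{exmp}
Let $r=(1/5,1/2,1/2)$. Then (\ref{fit3}) gives
$$
P_1=\frac{10086}{49}\approx205.84,\qquad P_2=P_3=\frac{9075}{784}\approx11.58.
$$
The rates $(\log5,\log2,\log2)$ lie in $\cR$. The two correlations in (\ref{false}) are $\theta=213/605$ and $\theta'=-3/5$. Since $P_1>16P_2$, the proof of Theorem~\ref{sum} shows that
$$
\Cs<\log20\le C_{DB}.
$$
\end{exmp}

\begin{exmp}
Theorem~\ref{region} also applies to equal powers. Taking $r_2=r_3=1/2$ and solving $P_1=P_2$ numerically in (\ref{fit3}) gives $r_1\approx0.6064$ and a common power of about $6.50$. The corresponding point
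$$
R^\star\approx(0.500,\ 0.693,\ 0.693)
$$
lies in $\cR$ and is not achievable. Its sum, about $1.887$ nats, is below the sum capacity of about $1.891$ nats given by Theorem~\ref{known} b).
\end{exmp}

\section*{Appendices}
\appendix

\section{Proof of Theorem~\ref{sum} b)}\label{app}

We look for $\mu$ satisfying the linear system
\begin{equation}\label{system}
\sum_{S\ni j}\mu_S=1\quad(j\in[K]),\qquad \sum_S\mu_Sv_{S,j}v_{S,k}=0\quad(j<k),
\end{equation}
where all sums are over $S\in\cF$. There are $K(K+1)/2$ equations and as many unknowns. Put
$$
m=\sum_S\mu_S,\qquad m_{jk}=\sum_{S\ni j,k}\mu_S\quad(j<k).
$$
A member of $\cF$ that contains two indices $j<k$ contains $[j]$. Consequently $m_{K-1,K}=0$, and
\begin{equation}\label{invert}
\begin{aligned}
\mu_{[i]\cup\{j\}}&=m_{ij}-m_{i+1,j}&&(1\le i\le K-2,\ j\ge i+2),\\
\mu_{[k]}&=m_{k-1,k}-m_{k,k+1}-\sum_{j\ge k+2}\mu_{[k]\cup\{j\}}&&(2\le k\le K-1).
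\end{aligned}
\end{equation}
These formulas cover all $S\in\cF$ with $|S|\ge2$.

By (\ref{low}), $v_{S,j}=1+O(\gamma)$ for $j\notin S$, and $v_{S,j}=O(\gamma)$ for $j\in S$. Under the first group of equations in (\ref{system}), inclusion--exclusion gives
$$
\sum_{S:\ j,k\notin S}\mu_S=m-2+m_{jk}.
$$
In the limit $\gamma=0$, the second group thus reads $m-2+m_{jk}=0$. The pair $(K-1,K)$ forces $m=2$, so all $m_{jk}$ vanish. By (\ref{invert}), the limiting system has the unique solution
$$
\mu_\emptyset^0=2-K,\qquad\mu_j^0=1\ \ (j\in[K]),\qquad\mu_S^0=0\ \ (|S|\ge2).
$$
For small $\gamma$, the system (\ref{system}) therefore has a unique solution $\mu=\mu^0+O(\gamma)$. It satisfies (\ref{equal}), and $\Lambda$ is diagonal. Moreover, $\mu_j=1+O(\gamma)$ and $\Lambda_{jj}=(2-K)+(K-1)+O(\gamma)$ are positive. It remains to show that $\mu_S>0$ when $|S|\ge2$.

Write $\bar R=R^\star([K])$. By (\ref{low}), up to errors $O(\gamma^2)$,
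$$
\sigma_\emptyset^{-2}=1-2\bar R,\qquad \sigma_l^{-2}=1-2(\bar R-R_l^\star),\qquad
\beta_l-1=\sum_{k\ne l}\frac{Q_{lk}}{P_l}=\bar R-R_l^\star.
$$
Use these in (\ref{singles}). Up to $O(\gamma^2)$, the equation for the pair $(j,k)$ in (\ref{system}) becomes
\begin{align*}
0&=m-2+m_{jk}-2(2-K)\bar R-2\sum_{l\ne j,k}(\bar R-R_l^\star)-(\bar R-R_j^\star)-(\bar R-R_k^\star)\\
&=m-2+m_{jk}-R_j^\star-R_k^\star.
\end{align*}
Subtracting the equation for $(K-1,K)$, we get
$$
m_{jk}=\tfrac\gamma2\,(p_j+p_k-p_{K-1}-p_K)+O(\gamma^2).
$$
Substitution in (\ref{invert}) yields, for the same ranges of indices,
\begin{align*}
\mu_{[i]\cup\{j\}}&=\tfrac\gamma2\,(p_i-p_{i+1})+O(\gamma^2),\\
\mu_{[k]}&=\tfrac\gamma2\,\big(p_{k-1}-p_k-(K-k-2)(p_k-p_{k+1})\big)+O(\gamma^2).
\end{align*}
The leading coefficient in the first line is positive by the ordering of $p$. That in the second line is positive by (\ref{gaps}) when $k\le K-3$, and by the ordering of $p$ when $k\ge K-2$. Hence $\mu$ is a certificate satisfying (\ref{equal}) for all sufficiently small $\gamma$. \qed

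\end{document}
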